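\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
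\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resonance schemes of polyhedral products]
{Resonance schemes of polyhedral products and Fitting ideals of Koszul modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F55. Secondary 14M12, 55U15.}
\keywords{Koszul module, resonance scheme, polyhedral product, reduced scheme,
Fitting ideal, spanning tree.}

\begin{abstract}
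Aprodu, Farkas, Raicu, Sammartano and Suciu proved that the resonance schemes of
an exterior Stanley--Reisner algebra are reduced. We replace the vertices of the
simplicial complex by arbitrary graded-commutative algebras $A_j$ with ideals
$I_j$, and determine the resonance schemes of the resulting polyhedral product in
every weight. They are reduced whenever those of $A_j$, $I_j$ and $A_j/I_j$ are.
We prove a converse, and show that the statement fails for monomial relations
that are not square-free. We also express the Fitting ideal of the first
non-trivial Koszul module of a simplicial complex in terms of spanning trees.
For graphs, our results on Fitting ideals prove two conjectures of Spiridon.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Multiplication by the elements of degree one of a graded-commutative algebra $A$
gives a linear complex over the coordinate ring of $A^1$. Its homology modules
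$W_i(A)$ are the Koszul modules of $A$, and their annihilators define the
resonance schemes $\RR_i(A)\subseteq A^1$. In weight one, these objects are used
in the study of syzygies of curves \cite{AFPRW} and of Chen ranks of groups
\cite{AFRS,AFRS2}; see \cite{Su26} for a recent account. For Chen ranks it matters
whether the resonance scheme is reduced. This can fail already for algebras with
four generators \cite[\S3.3]{Sp}.

For monomial algebras the question has been answered in all weights. Let $\k$ be a
field of characteristic zero, $\Delta$ a simplicial complex with vertex set $[n]$,
and $\k\langle\Delta\rangle$ its exterior Stanley--Reisner algebra. Aprodu, Farkas,
Raicu, Sammartano and Suciu \cite[Theorem 1.3]{AFRSS} showed that
$\RR_i(\Delta)=\RR_i(\k\langle\Delta\rangle)$ is reduced, and that
\begin{equation}\label{eq:afrss}
\RR_i(\Delta)=\bigcup_{F\subseteq[n]:\ \widetilde H_{i-1}(\Delta_F;\k)\ne0}\k^F ,
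\end{equation}
where $\Delta_F$ is the subcomplex induced on $F$. For $i=1$, the equality of sets
goes back to \cite{PS}. The proof in \cite{AFRSS} uses the fine grading, for which
the Koszul modules are square-free. We show that the theorem persists when each
variable is replaced by an arbitrary algebra, so that no fine grading is available.

Let $A_1,\dots,A_n$ be connected, graded-commutative $\k$-algebras of finite type,
and let $I_j\subseteq A_j^{+}$ be homogeneous ideals. Their \emph{polyhedral
product} is the algebra
\[
A^\Delta\coloneqq (A_1\otimes\cdots\otimes A_n)\big/
\bigl(I_{j_1}\cdots I_{j_s} : \{j_1<\dots<j_s\}\notin\Delta\bigr).
\]
For $A_j=\bw(e_j)$ and $I_j=(e_j)$ this is $\k\langle\Delta\rangle$. For
$A_j=H^\bullet(X_j;\k)$ and $I_j=A_j^+$ it is the cohomology ring of the polyhedral
product of the pointed spaces $X_j$, see \cite{BBCG1}. Koszul modules are defined
for graded modules as well as for algebras. We say that a module has \emph{reduced
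resonance} if all its resonance schemes are reduced (possibly empty).

\begin{theorem}\label{thm:reduced}
Assume that the $A_j$-modules $A_j$, $I_j$ and $A_j/I_j$ have reduced resonance for
every $j$. Then $A^\Delta$ has reduced resonance for every simplicial complex
$\Delta$.
\end{theorem}

We deduce this from a formula for $\RR_i(A^\Delta)$ that needs no hypothesis on the
factors. The modules
\[
M^j_{3q+1}\coloneqq W_q(A_j/I_j),\qquad M^j_{3q}\coloneqq W_q(A_j),\qquad
M^j_{3q-1}\coloneqq W_q(I_j)
\]
form a long exact sequence $\cdots\to M^j_t\to M^j_{t-1}\to\cdots$. Let $N^j_t$ be
the image of $M^j_t\to M^j_{t-1}$. We attach these modules to the vertices and edges
of the real line by setting
\[
L^j_{\{t\}}\coloneqq N^j_t,\qquad L^j_{[t,t+1]}\coloneqq M^j_t\qquad(t\in\Z).
\]
A \emph{cube} is a product $Q=Q_1\times\dots\times Q_n\subseteq\mathbb R^n$ of such
vertices and edges. We write $\bV(M)$ for the scheme defined by the annihilator of
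a module $M$.

\begin{theorem}\label{thm:formula}
For each $i\ge0$ there is a finite cubical complex $\cQ_i(\Delta)$, independent of
the algebras $A_j$ and the ideals $I_j$, such that, as schemes,
\[
\RR_i(A^\Delta)=\bigcup_{Q\in\cQ_i(\Delta)}
\bV(L^1_{Q_1})\times\dots\times\bV(L^n_{Q_n}).
\]
\end{theorem}

The complex $\cQ_i(\Delta)$ is described in Section \ref{subsec:cubes} through the
homology of the links
$\lk_F(\sigma)\coloneqq\{\tau\subseteq F:\sigma\cup\tau\in\Delta\}$, where
$F\cap\sigma=\emptyset$. For augmentation ideals only its vertices matter.

\begin{corollary}\label{cor:pointed}
Assume that $I_j=A_j^+$ and $A_j^1\neq0$ for all $j$. Then, as schemes,
\[
\RR_i(A^\Delta)=\bigcup\ \Bigl(\prod_{j\in\sigma}\RR_{q_j}(A_j)\times
\prod_{j\in F}A_j^1\times\prod_{j\notin\sigma\cup F}\{0\}\Bigr).
\]
The union runs over all $\sigma\in\Delta$, $F\subseteq[n]\setminus\sigma$ and
integers $q_j\ge1$, $j\in\sigma$, such that
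$\widetilde H_{i-1-\sum q_j}(\lk_F(\sigma);\k)\ne0$.
\end{corollary}

If $A_j=\bw(e_j)$, then $\RR_q(A_j)$ is empty for $q\ge 1$, and we recover
\eqref{eq:afrss} with its reduced structure. Set-theoretic formulas for the jump
resonance of tensor products and wedge sums can be found in \cite[\S3]{Su18}. The
homology of a polyhedral product is known as a vector space, by work of Bahri,
Bendersky, Cohen and Gitler \cite{BBCG2} and of Zheng \cite{Zh}. That decomposition
is not natural, so it does not give the annihilator. We determine the module
structure on it, extensions included.

The next result shows that the hypothesis of Theorem \ref{thm:reduced} is forced,
and that the relations have to be square-free.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $n=3$ and $(A_j,I_j)=(\bw(e_j),(e_j))$ for $j=2,3$. If $A^\Delta$ has
reduced resonance for every graph $\Delta$ on three vertices, then so do $A_1$,
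$I_1$ and $A_1/I_1$.
\item There is a finite-dimensional algebra $A$ with an ideal $I$ such that $I^3=0$
and all modules $I^a/I^b$, $0\le a<b$, have reduced resonance, while
$(A\otimes A)/(I^2\otimes I+I\otimes I^2)$ does not.
\end{enumerate}
\end{theorem}

Finally, we refine \eqref{eq:afrss} for the scheme structure defined by the Fitting
ideal, which need not be reduced \cite[Example 5.3]{AFRSS}. Let
$S=\k[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. Following Kalai \cite{Ka}, a
\emph{spanning $d$-tree} is a set $Y$ of $\binom{n-1}{d}$ simplices of dimension $d$
on $[n]$ whose boundaries are linearly independent over $\k$. We set
\[
x_Y\coloneqq\prod_{j=1}^n x_j^{\deg_Y(j)-\binom{n-2}{d-1}},
\]
where $\deg_Y(j)$ is the number of simplices of $Y$ containing $j$.

\begin{theorem}\label{thm:fitting}
Let $\Delta$ be a simplicial complex with vertex set $[n]$.
\begin{enumerate}
\item For $i\ge1$, the primary component of $\Fitt_0W_i(\Delta)$ along an
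irreducible component $\k^F$ of $\RR_i(\Delta)$ is $(x_j:j\notin F)^h$, where
$h=\dim\widetilde H_{i-1}(\Delta_F;\k)$.
\item Suppose that $\Delta$ has complete $(d-1)$-skeleton, where $1\le d\le n-2$.
Let $m$ be the number of $d$-simplices on $[n]$ not in $\Delta$, let
$c=\binom{n-2}{d}$, and let $\ft$ be the ideal generated by the $x_Y$, for all
spanning $d$-trees $Y\subseteq\Delta$. Then
\[
\Fitt_0W_d(\Delta)=\m^{m-c}\,\ft\ \text{ if } m\ge c,\qquad
\m^{c-m}\Fitt_0W_d(\Delta)=\ft\ \text{ if } m\le c.
\]
\end{enumerate}
\end{theorem}

Spiridon \cite[\S3.2]{Sp} classified the graphs for which $\Fitt_0W_1$ is radical
and found its minimal components for trees. The two conjectures made there for
connected graphs are the case $i=1$ of part (1) and the case $d=1$, $m\ge n-2$ of
part (2). We obtain part (2) from an identity that holds for non-monomial Koszul
modules as well (Theorem \ref{thm:fitt-general}). We do not determine the embedded
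primes of these ideals.

\section{Koszul modules and pairs of chain complexes}

Tensor products and products of schemes are taken over $\k$. Homology has
coefficients in $\k$, and $\widetilde H_{-1}(\{\emptyset\})=\k$.

\subsection{Annihilator schemes}
For a module $M$ over a commutative $\k$-algebra $R$, we put
$\bV(M)=\Spec(R/\Ann M)$. Unions of closed subschemes are defined by intersecting
ideals, and $\overline X$ denotes the reduction of $X$. We use three standard facts.
\begin{itemize}
\item[(V1)] If $0\to M'\to M\to M''\to0$ is exact, then
$\bV(M')\cup\bV(M'')\subseteq\bV(M)$, and both sides have the same underlying set.
\item[(V2)] For an $R$-module $M$ and an $R'$-module $M'$ we have
$\bV(M\otimes M')=\bV(M)\times\bV(M')$, since $\End_\k(M)\otimes\End_\k(M')$ embeds
in $\End_\k(M\otimes M')$.
\item[(V3)] Products distribute over finite unions. Finite unions of reduced
subschemes are reduced, and so are finite products, since $\k$ is perfect.
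\end{itemize}

\subsection{Polyhedral products of chain complexes}
A \emph{pair} $\sP=(C,B)$ is a $\Z$-graded chain complex $C$ of vector spaces with a
subcomplex $B$. Morphisms and homotopies are required to preserve the subcomplexes.
Given pairs $\sP_j=(C_j,B_j)$, we define a subcomplex of $C_1\otimes\dots\otimes C_n$ by
\[
Z_\Delta(\sP_1,\dots,\sP_n)\coloneqq\sum_{\sigma\in\Delta}
C^\sigma_1\otimes\dots\otimes C_n^\sigma,\qquad
C_j^\sigma=\begin{cases}C_j&j\in\sigma,\\ B_j&j\notin\sigma.\end{cases}
\]
In each variable, the functor $Z_\Delta$ is $\k$-linear and commutes with direct
sums. It also preserves homotopies: a homotopy $h$ in one factor induces the
homotopy $\id\otimes h\otimes\id$, with the usual signs, and this preserves
$Z_\Delta$.

Let $A$ be a connected graded-commutative algebra of finite type. Let $(e_l)$ be a
basis of $A^1$, let $(x_l)$ be the dual basis, and put $S=\Sym((A^1)^\vee)$. For a
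graded $A$-module $P$ of finite type, $\bK(P)$ is the chain complex with terms
$(P^q)^\vee\otimes S$ whose differential is the transpose of
$p\otimes f\mapsto\sum_l e_lp\otimes x_lf$. It is graded by placing $(P^q)^\vee$ in
degree $q$. As in \cite[\S2]{AFRSS}, we set
\[
W_q(P)\coloneqq H_q(\bK(P)),\qquad \RR_q(P)\coloneqq\bV(W_q(P)).
\]
A homogeneous ideal $I$ gives an exact sequence $0\to\bK(A/I)\to\bK(A)\to\bK(I)\to0$
of complexes over $S$.

Write $S_j$ for the polynomial ring of $A_j$. Every vertex is a face of $\Delta$, so
$(A^\Delta)^1=\bigoplus_jA_j^1$, and the polynomial ring of $A^\Delta$ is
$S_1\otimes\dots\otimes S_n$.

\begin{lemma}\label{lem:koszul}
We have $\bK(A^\Delta)\cong Z_\Delta(\sP_1,\dots,\sP_n)$, where
$\sP_j=(\bK(A_j),\bK(A_j/I_j))$.
\end{lemma}

\begin{proof}
The sign rule for multiplication in $\bigotimes_jA_j$ gives
$\bK(\bigotimes_jA_j)=\bigotimes_j\bK(A_j)$. Extend a homogeneous basis of $I_j$ to
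one of $A_j$. The ideal defining $A^\Delta$ is spanned by the tensors
$a_1\otimes\dots\otimes a_n$ of basis vectors with $\{j:a_j\in I_j\}\notin\Delta$.
The duals of the remaining tensors generate both complexes in the statement.
\end{proof}

\subsection{Elementary pairs}\label{subsec:elementary}
For a pair $\sP=(C,B)$, put
\[
M_{3q+1}=H_q(B),\qquad M_{3q}=H_q(C),\qquad M_{3q-1}=H_q(C/B).
\]
Let $N_t$ be the image of the map $M_t\to M_{t-1}$ in the long exact sequence. Then
\begin{equation}\label{eq:MN}
0\longrightarrow N_{t+1}\longrightarrow M_t\longrightarrow N_t\longrightarrow0
\end{equation}
is exact. For the pairs of Lemma \ref{lem:koszul}, this is the notation of the
introduction.

Let $\mathbb S^q$ be $\k$ in degree $q$, and let $\mathbb D^{q+1}$ be the complex
$\id\colon\k\to\k$ in degrees $q+1$ and $q$. The \emph{elementary pairs} are
\[
\sT_{3q}=(\mathbb S^q,0),\qquad \sT_{3q+1}=(\mathbb S^q,\mathbb S^q),\qquad
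\sT_{3q+2}=(\mathbb D^{q+1},\mathbb S^q)\qquad(q\in\Z).
\]
The identity of $\mathbb S^q$, the inclusion $\mathbb S^q\to\mathbb D^{q+1}$ and the
projection $\mathbb D^{q+1}\to\mathbb S^{q+1}$ define morphisms
$u_t\colon\sT_t\to\sT_{t+1}$.

A morphism from these three pairs to $\sP$ is, respectively, a $q$-cycle of $C$, a
$q$-cycle of $B$, or a relative $(q+1)$-cycle. It is null-homotopic exactly when its
homology class vanishes. Thus $M_t(\sP)$ is the space of homotopy classes of
morphisms $\sT_t\to\sP$, and $M_{t+1}\to M_t$ is composition with $u_t$. By
inspection,
\begin{equation}\label{eq:homs}
M_t(\sT_t)=\k\cdot\id,\qquad M_t(\sT_{t+1})=\k\cdot u_t,\qquad
M_t(\sT_s)=0\ \text{ for } s\ne t,t+1,
\end{equation}
and the first two spaces are non-zero. The first part of the next lemma is standard;
compare \cite[\S3]{Zh}.

\begin{lemma}\label{lem:model}
Every pair $\sP$ is homotopy equivalent to $\sP'=\bigoplus_tN_t\otimes\sT_t$. If
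$\sP$ is a pair of complexes of $R$-modules, then multiplication by $f\in R$
corresponds, up to homotopy, to an endomorphism of $\sP'$ of the form
\[
\sum_t\bigl(\lambda_{\{t\}}(f)\otimes\id+\lambda_{[t,t+1]}(f)\otimes u_t\bigr).
\]
Here $\lambda_{\{t\}}(f)$ is multiplication by $f$ on $N_t$, and
$\lambda_{[t,t+1]}\colon R\to\Hom_\k(N_t,N_{t+1})$ is $\k$-linear. Moreover, $f$ acts
on $M_t\cong N_t\oplus N_{t+1}$ by
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\lambda_{\{t\}}(f)&0\\
\lambda_{[t,t+1]}(f)&\lambda_{\{t+1\}}(f)\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Lift a basis of each $N_t$ to $M_t$, and represent the lifts by morphisms
$\sT_t\to\sP$. This defines $\varphi\colon\sP'\to\sP$. By \eqref{eq:homs} we have
$M_t(\sP')=N_t\oplus N_{t+1}$. On the first summand, $M_t(\varphi)$ is the chosen
section of \eqref{eq:MN}, and on the second it is the inclusion. So every
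$M_t(\varphi)$ is bijective, and the cone of $\varphi$ is a pair of acyclic complexes.
An acyclic subcomplex of a complex of vector spaces is a direct summand. Hence the
cone is contractible as a pair, and $\varphi$ is a homotopy equivalence.

The homotopy classes of endomorphisms of $\sP'$ form the space
\[
\prod_t\Hom_\k(N_t,M_t(\sP'))=\prod_t\Hom_\k(N_t,N_t\oplus N_{t+1}).
\]
The components of the class of $f$ define the maps $\lambda$. Since $u_{t+1}u_t$ is
null-homotopic, the action on $M_t(\sP')$ is given by \eqref{eq:matrix}. Passing to
the quotient $N_t$ identifies $\lambda_{\{t\}}(f)$ with multiplication by $f$.
\end{proof}

\section{Annihilators and Hilbert series for polyhedral products}

\subsection{The cubical complex}\label{subsec:cubes}
A \emph{diagram} $\sH$ is a family of vector spaces $\sH_\bt$, $\bt\in\Z^n$, with
commuting maps $\sH_\bt\to\sH_{\bt+\mathbf e_j}$, such that $\sH_\bt=0$ when
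$t_1+\dots+t_n$ is large. It is \emph{exact} if its restriction to every line in a
coordinate direction is an exact sequence. For a cube $Q$, we denote by
$u_Q\colon\sH_{\min Q}\to\sH_{\max Q}$ the composite from its least to its greatest
vertex; this is the identity if $Q$ is a point. If $Q'$ is a face of $Q$, then $u_Q$
factors through $u_{Q'}$. So the cubes with $u_Q\ne0$ form a cubical complex.

Fix $\Delta$ and $i$. With the maps induced by the $u_t$, put
\[
\sH_\bt(\Delta,i)\coloneqq H_i\bigl(Z_\Delta(\sT_{t_1},\dots,\sT_{t_n})\bigr).
\]

\begin{proposition}\label{prop:links}
Write $t_j=3q_j+r_j$ with $r_j\in\{0,1,2\}$, and set $\sigma=\{j:r_j=0\}$ and
$F=\{j:r_j=2\}$. Then
\[
\sH_\bt(\Delta,i)\cong\widetilde H_{i-1-\sum q_j}(\lk_F(\sigma)),
\]
which is understood to be zero if $\sigma\notin\Delta$. These spaces form an exact
diagram.
\end{proposition}

\begin{proof}
The tensor product of the complexes underlying the $\sT_{t_j}$ has a basis indexed
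by the subsets $\tau\subseteq F$, where $\tau$ records the discs whose top generator
is used. This basis vector has degree $|\tau|+\sum q_j$, and it lies in $Z_\Delta$
exactly when $\sigma\cup\tau\in\Delta$. After a change of signs of the basis vectors,
the differential is the augmented simplicial boundary. This proves the formula, and
shows that $\sH_\bt=0$ if $\sum q_j>i$.

By symmetry, it suffices to check exactness in the first direction. With the other
variables fixed, we have
\begin{equation}\label{eq:link-del}
Z_\Delta((C,B),\dots)=C\otimes Z'+B\otimes Z'',
\end{equation}
where $Z'\subseteq Z''$ are the polyhedral products over the link and the deletion of
the vertex $1$. For $(C,B)=\sT_{3q},\sT_{3q+1},\sT_{3q+2}$ we obtain
$\mathbb S^q\otimes Z'$, $\mathbb S^q\otimes Z''$, and the cone of the inclusion
between them. The $u_t$ induce the long exact sequence of this cone.
\end{proof}

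We define $\cQ_i(\Delta)$ to be the set of cubes $Q\subseteq\mathbb R^n_{\ge0}$ with
$u_Q\ne0$ in $\sH(\Delta,i)$. It is a finite cubical complex. Up to sign, the map in
direction $j$ is induced by the inclusion
$\lk_F(\sigma)\subseteq\lk_F(\sigma\setminus j)$ if $r_j=0$, and by the inclusion
$\lk_F(\sigma)\subseteq\lk_{F\cup j}(\sigma)$ if $r_j=1$. If $r_j=2$, it is the
Mayer--Vietoris boundary map to the homology of $\lk_{F\setminus j}(\sigma\cup j)$.

\subsection{The module structure}\label{subsec:module}
Let $R_1,\dots,R_n$ be commutative $\k$-algebras and $R=\bigotimes_jR_j$. Let $\sP_j$
be a pair of complexes of $R_j$-modules, vanishing in negative degrees. Define
$M^j_t$, $N^j_t$ and $L^j_{Q_j}$ as before, and put
\[
N_\bt=\bigotimes_jN^j_{t_j},\qquad L_Q=\bigotimes_jL^j_{Q_j}.
\]
To a diagram $\sH$ we associate the closed subscheme
\[
\Sigma(\sH)\coloneqq\bigcup_{u_Q\ne0}\bV(L_Q)\subseteq\Spec R.
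\]
We have $N^j_t=0$ for $t<0$. By \eqref{eq:MN}, either $L_Q=0$, or $L_Q\cong L_{Q'}$
for the face $Q'=Q\cap\mathbb R^n_{\ge0}$. So only the finitely many cubes in
$\mathbb R^n_{\ge0}$ with $u_Q\neq0$ are needed in the union.

\begin{theorem}\label{thm:module}
Let $W=H_i(Z_\Delta(\sP_1,\dots,\sP_n))$ and $\sH=\sH(\Delta,i)$. The $R$-module $W$
has a finite filtration with quotients $N_\bt\otimes\sH_\bt$, and
$\bV(W)=\Sigma(\sH)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:model} in each variable. We obtain an isomorphism of vector
spaces
\begin{equation}\label{eq:decomp}
W\cong\bigoplus_{\bt}N_\bt\otimes\sH_\bt ,
\end{equation}
with finitely many non-zero summands. For a cube $Q$, let
$\lambda_Q\colon R\to\Hom_\k(N_{\min Q},N_{\max Q})$ be the linear map given by
$f_1\otimes\dots\otimes f_n\mapsto\bigotimes_j\lambda^j_{Q_j}(f_j)$. Since $Z_\Delta$
is multilinear and preserves homotopies, $f\in R$ acts on \eqref{eq:decomp} by
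\begin{equation}\label{eq:action}
\sum_Q\lambda_Q(f)\otimes u_Q .
\end{equation}
Ordering the summands by $t_1+\dots+t_n$ gives the filtration.

Distinct cubes contribute to distinct blocks of the matrix \eqref{eq:action}.
Therefore $f$ annihilates $W$ if and only if $\lambda_Q(f)=0$ for all $Q$ with
$u_Q\ne0$. On the other hand, $L_Q$ is, as a vector space, the sum of the $N_\bt$
over the vertices of $Q$. By \eqref{eq:matrix}, $f$ acts on it with blocks
$\lambda_{Q'}(f)$, one for each face $Q'$ of $Q$, and all other blocks are zero. So
$f$ annihilates $L_Q$ if and only if $\lambda_{Q'}(f)=0$ for all faces $Q'$ of $Q$.
The cubes with $u_Q\neq0$ are closed under taking faces, and hence
$\Ann W=\bigcap_{u_Q\ne0}\Ann L_Q$.
\end{proof}

Theorem \ref{thm:formula} follows from Theorem \ref{thm:module}, Lemma
\ref{lem:koszul} and (V2). In that setting the lifts in Lemma \ref{lem:model} can be
chosen homogeneous. Then \eqref{eq:decomp} respects the grading in each factor, and
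we obtain the following extension of \cite[Theorem 1.2]{AFRSS}:
\[
\Hilb\bigl(W_i(A^\Delta);z_1,\dots,z_n\bigr)=
\sum_\bt\dim\sH_\bt(\Delta,i)\prod_{j=1}^n\Hilb(N^j_{t_j};z_j).
\]

\subsection{Augmentation ideals}

\begin{proof}[Proof of Corollary \ref{cor:pointed}]
The complex $\bK(A_j/I_j)$ is $S_j$ in degree zero. Hence $N^j_1=\k$, the module
$N^j_2$ is the homogeneous maximal ideal $\m_j$, and $N^j_{3q}=W_q(A_j)$ for $q\ge1$.
All other $N^j_t$ vanish. We claim that
$\bV(M^j_t)=\bV(N^j_t)\cup\bV(N^j_{t+1})$ for all $t$. For $t=1,2$, both sides equal
$A_j^1$, because $\Ann\m_j=0$. For the other values of $t$, one end of \eqref{eq:MN}
is zero. By (V3), the term of a cube in Theorem \ref{thm:formula} is thus the union
of the terms of its vertices. These are listed by Proposition \ref{prop:links}.
\end{proof}

\begin{example}
Let $A_j$ be the cohomology ring of a closed orientable surface of genus $g_j\ge2$,
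and let $I_j=A_j^+$. Then $W_1(A_j)$ has rank $2g_j-2>0$, and $W_q(A_j)=0$ for
$q\ge2$. So $\RR_i(A^\Delta)$ is the reduced union of the subspaces
$\bigoplus_{j\in\sigma\cup F}A_j^1$ for which
$\widetilde H_{i-1-|\sigma|}(\lk_F(\sigma))\ne0$.
\end{example}

\begin{example}
Take $i=1$ in Corollary \ref{cor:pointed}. Either $\sigma=\emptyset$ and $\Delta_F$
is disconnected, or $\sigma=\{j\}$, $q_j=1$ and $F$ contains no neighbor of $j$. A
term of the second kind lies in one of the first kind, unless $j$ is adjacent to all
other vertices. If $\Delta$ has no such vertex, then $\RR_1(A^\Delta)$ is reduced,
whatever the schemes $\RR_1(A_j)$ are.
\end{example}

\section{Reduced resonance of polyhedral products}

\subsection{Exact diagrams}
The hypothesis of Theorem \ref{thm:reduced} concerns the modules $M^j_t$, whereas
Theorem \ref{thm:formula} also involves their submodules $N^j_t$. Having a radical
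annihilator is not inherited by submodules. We use the exactness of the diagram to
show that each term of the union lies in a reduced subscheme of the neighboring
terms. The notation is that of Section \ref{subsec:module}.

\begin{proposition}\label{prop:exact}
If all the schemes $\bV(M^j_t)$ are reduced, then $\Sigma(\sH)$ is reduced for every
exact diagram $\sH$.
\end{proposition}

\begin{proof}
We begin with two remarks on arbitrary diagrams. If $\sG$ is a subdiagram or a
quotient of $\sH$, then $\Sigma(\sG)\subseteq\Sigma(\sH)$. Also, by (V1), the
underlying set of $\Sigma(\sH)$ is that of $\bigcup_{\sH_\bt\ne0}\bV(N_\bt)$. It
follows that (V1) holds for short exact sequences of diagrams, with $\Sigma$ in
place of $\bV$.

We argue by induction on $n$. For $n=0$, the scheme is empty or $\Spec\k$. Let
$n\ge1$. For $s\in\Z$, let $\sH^s$ be the diagram on $\Z^{n-1}$ obtained by setting
$t_n=s$, and let $\sG^s=\im(\sH^s\to\sH^{s+1})$. Put
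\[
U_s=\Sigma(\sH^s),\qquad V_s=\Sigma(\sG^s),\qquad X_s=\bV(M^n_s),\qquad
Y_s=\bV(N^n_s).
\]
For a cube $Q\subseteq\mathbb R^{n-1}$, the map $u_{Q\times[s,s+1]}$ is non-zero in
$\sH$ exactly when $u_Q$ is non-zero in $\sG^s$. By (V2) and (V3),
\begin{equation}\label{eq:slices}
\Sigma(\sH)=\bigcup_s\,(U_s\times Y_s)\cup(V_s\times X_s).
\end{equation}

The scheme $X_s$ is reduced by hypothesis. The scheme $U_s$ is reduced by induction,
since $\sH^s$ is exact. Exactness of $\sH$ in the last direction gives
$0\to\sG^{s-1}\to\sH^s\to\sG^s\to0$. Applying (V1) to this sequence and to
\eqref{eq:MN}, we find
\[
U_s=V_{s-1}\cup V_s=\overline V_{s-1}\cup\overline V_s,\qquad
X_s=Y_s\cup Y_{s+1}=\overline Y_s\cup\overline Y_{s+1}.
\]
In particular, $Y_s\subseteq X_{s-1}\cap X_s$ and $V_s\subseteq U_s\cap U_{s+1}$.
Therefore
\begin{align*}
U_s\times Y_s&=(\overline V_{s-1}\times Y_s)\cup(\overline V_s\times Y_s)
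\subseteq(\overline V_{s-1}\times X_{s-1})\cup(\overline V_s\times X_s),\\
V_s\times X_s&=(V_s\times\overline Y_s)\cup(V_s\times\overline Y_{s+1})
\subseteq(U_s\times\overline Y_s)\cup(U_{s+1}\times\overline Y_{s+1}).
\end{align*}
The right-hand sides are reduced by (V3), and they lie in $\Sigma(\sH)$ by
\eqref{eq:slices}. So every term of \eqref{eq:slices} lies in the reduction of
$\Sigma(\sH)$, and $\Sigma(\sH)$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
By Lemma \ref{lem:koszul} and Theorem \ref{thm:module}, we have
$\RR_i(A^\Delta)=\Sigma(\sH(\Delta,i))$. The diagram is exact by Proposition
\ref{prop:links}, so Proposition \ref{prop:exact} applies.
\end{proof}

\begin{remark}
The same results hold for Alexander invariants, with no formality assumption. Let
$(X_j,Y_j)$ be CW pairs of finite type, each with a single $0$-cell, lying in $Y_j$.
Their polyhedral product $\mathcal Z\subseteq\prod_jX_j$ contains $\bigvee_jX_j$ and
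has the same $1$-skeleton, so $H_1(\mathcal Z;\Z)=\bigoplus_jH_1(X_j;\Z)$. Let
$\widetilde X_j$ be the universal abelian cover of $X_j$, and $\widetilde Y_j$ the
preimage of $Y_j$. The cellular chain complex of the universal abelian cover
$\widetilde{\mathcal Z}$ is $Z_\Delta$ of the pairs
$(C_\bullet(\widetilde X_j),C_\bullet(\widetilde Y_j))$, over the rings
$R_j=\k[H_1(X_j;\Z)]$. Theorem \ref{thm:module} thus computes
$\Ann H_i(\widetilde{\mathcal Z})$. This ideal is radical if the annihilators of all
$H_q(\widetilde X_j)$, $H_q(\widetilde Y_j)$ and
$H_q(\widetilde X_j,\widetilde Y_j)$ are.
\end{remark}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Write $\bK(A^\Delta)$ as in \eqref{eq:link-del}, with
$(C,B)=(\bK(A_1),\bK(A_1/I_1))$. Invert $x_2x_3$ and put
$R'=\k[x_2^{\pm1},x_3^{\pm1}]$. After rescaling bases by monomials, $(Z'',Z')$ becomes
the tensor product of $R'$ with the pair of augmented chain complexes of the deletion
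and the link of the vertex $1$. Here the empty face has degree zero.

Take for $\Delta$ the graphs with edge sets $\{12\}$, $\{12,13\}$ and $\{12,13,23\}$.
By Lemma \ref{lem:model}, this pair is homotopy equivalent to $\sT_3$, $\sT_4$ and
$\sT_5$, respectively. Substituting in \eqref{eq:link-del}, we see that the
localization of $W_{q+1}(A^\Delta)$ is, respectively,
\[
W_q(A_1/I_1)\otimes R',\qquad W_q(A_1)\otimes R',\qquad W_q(I_1)\otimes R'.
\]
Annihilators of finitely generated modules commute with localization, so these three
modules have radical annihilators. Intersecting them with $S_1$ proves the claim.
\end{proof}

For the examples below, recall that a bounded complex of finite free $S$-modules
$U_\bullet\otimes S$ with linear differentials equals $\bK(P)$ for a graded module
$P=U_\bullet^\vee$ over the exterior algebra $E$. Subcomplexes of the form
$U'_\bullet\otimes S$ correspond to quotients of $P$. We write $E\ltimes P$ for the
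square-zero extension.

\begin{example}
The condition on $I_j$ does not follow from the other two. Let $S=\k[x,y]$, and let
$I$ be the $E$-module in degrees $2$ and $3$ for which $\bK(I)$ has differential
$\left(\begin{smallmatrix}x&y\\0&x\end{smallmatrix}\right)$. Let
$A=E\ltimes(I\oplus\k)$, with $\k$ in degree $2$. Then $\Ann W_2(I)=(x^2)$. The only
non-zero Koszul modules of $A$ and $A/I$ in positive weight are $W_2(I)\oplus S$ and
$S$, whose annihilators are zero.
\end{example}

\subsection{Relations that are not square-free}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
\emph{Step 1: a filtered complex.} Let $S=\k[x,y,z,w]$, and let $\Pi_0$ be the
$w$-axis. For $1\le a\le4$, let $\Pi_a$ be the plane spanned by $\Pi_0$ and $\ell_a$,
where
\[
\ell_1=(1,0,0,0),\quad \ell_2=(0,1,0,0),\quad \ell_3=(0,0,1,0),\quad
\ell_4=(1,1,1,0).
\]
For $0\le a\le 4$, let $K_a$ be the Koszul resolution of the coordinate ring $\cO_a$
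of $\Pi_a$. Thus $K_a\subseteq K_0$. Let $K_D$ be the Koszul complex of
$x-w\varepsilon,\ y-w\varepsilon,\ z$ over $S[\varepsilon]/(\varepsilon^2)$. It is a
linear $S$-free resolution of $D=\k[w,\varepsilon]/(\varepsilon^2)$, and
$\varepsilon K_D\cong K_D/\varepsilon K_D\cong K_0$. Define
$C_1\subseteq C_2\subseteq C_3$ as the direct sum of the five rows below, and put
$C_0=0$.
\[
\begin{array}{c|ccc}
\text{row}&C_1&C_2&C_3\\\hline
0&\varepsilon K_D&K_D&K_D\\
1&K_1&K_1&K_1\\
2&0&0&K_2\\
3&K_3&K_3&K_0\\
4&0&K_4&K_0
\end{array}
\]
The only homology of $K_0/K_a$, for $a\ge1$, is $\ker(\cO_a\to\cO_0)\cong\cO_a$. So
every homology module of every subquotient of this filtration is a direct sum of
modules among $\cO_0,\dots,\cO_4$, with the two exceptions
\[
H_0(C_2)=D\oplus\cO_1\oplus\cO_3\oplus\cO_4,\qquad
H_0(C_3)=D\oplus\cO_1\oplus\cO_2\oplus\cO_0^{2}.
\]
A polynomial $f$ acts on $D$ as $f|_{\Pi_0}+w\varepsilon\,(\partial_vf)|_{\Pi_0}$,
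where $v=\ell_1+\ell_2=\ell_4-\ell_3$. Hence $f$ kills $D$ if it vanishes on
$\Pi_1\cup\Pi_2$ or on $\Pi_3\cup\Pi_4$. All these homology modules therefore have
radical annihilators.

\emph{Step 2: a nilpotent.} Let $Z=C_1\otimes C_3+C_2\otimes C_2+C_3\otimes C_1$ and
$G_a=H_0(C_a)$. Since $H_0$ is right exact on these complexes, $H_0(Z)$ is the
cokernel of the difference map
\begin{equation}\label{eq:zigzag}
(G_1\otimes G_2)\oplus(G_2\otimes G_1)\longrightarrow
(G_1\otimes G_3)\oplus(G_2\otimes G_2)\oplus(G_3\otimes G_1).
\end{equation}
It is a direct sum indexed by pairs of rows $(a,b)$, and the summand $(a,b)$ is
supported in $\Pi_a\times\Pi_b$. Consider $\theta=y\otimes y-z\otimes z$. It vanishes
on $\Pi_a\times\Pi_b$ unless, up to order, $(a,b)$ is $(2,2)$, $(2,4)$, $(3,3)$ or
$(3,4)$.

At a point where $\theta\ne0$, neither coordinate lies in $\Pi_0$. Away from $\Pi_0$,
the sequences $G_1\to G_2\to G_3$ of rows $2$, $3$ and $4$ are
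\[
0\to0\to\cO_2,\qquad \cO_3\xrightarrow{\id}\cO_3\to0,\qquad 0\to\cO_4\to0.
\]
So at such a point the target of \eqref{eq:zigzag} is zero for $(2,2)$ and $(2,4)$.
For $(3,3)$ and $(3,4)$ the target is $G_2\otimes G_2$, and $G_1\otimes G_2$ maps onto
it. Thus $\theta$ vanishes on the support of $H_0(Z)$, and so it acts nilpotently.
However, it acts on the summand $(0,0)$, which is $D\otimes D$, as
$w\varepsilon\otimes w\varepsilon\ne0$.

\emph{Step 3: the algebra.} Let $P$ be the $E$-module in degrees $10,\dots,13$ for
which $\bK(P)$ is the shift of $C_3$. Let $P\supseteq P_1\supseteq P_2$ be the
submodules for which $\bK(P/P_a)$ is the shift of $C_a$. Let $P'$ be a copy of $P_2$
with degrees lowered by $8$. We let a variable $\xi$ of degree $8$ act on
$P\oplus P'$ by killing $P$ and mapping $P'$ identically onto $P_2$. Put
\[
A=\bigl(E[\xi]/(\xi^2)\bigr)\ltimes(P\oplus P'),\qquad I=\xi E\oplus P_1\oplus P'.
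\]
Then $A^1=E^1$, $I^2=P_2$ and $I^3=0$. The decomposition
$A=E\oplus\xi E\oplus P\oplus P'$ of $E$-modules is compatible with the powers of
$I$. The only homology of $\bK(E)$ is $\k$, and $\bK(P')$ is a shift of $C_3/C_2$. By
Step 1, all modules $I^a/I^b$ have reduced resonance.

Let $\widetilde A=(A\otimes A)/(I^2\otimes I+I\otimes I^2)$. As in Lemma
\ref{lem:koszul},
\[
\bK(\widetilde A)=\sum_{a=1}^{3}\bK(A/I^a)\otimes\bK(A/I^{4-a}).
\]
This complex splits according to pairs of summands of $A$. The pair $(P,P)$
contributes $H_0(Z)$ to $W_{20}(\widetilde A)$. The pairs involving $E$ or $\xi E$
have homology killed by the variables of one factor, and hence by $\theta$. The
remaining pairs lie in homological degrees at most $18$. So $\theta$ acts on
$W_{20}(\widetilde A)$ as a non-zero nilpotent, and $\RR_{20}(\widetilde A)$ is not
reduced.
\end{proof}

\section{Fitting ideals of Koszul modules}

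\subsection{Minimal components}

\begin{proof}[Proof of Theorem \ref{thm:fitting}(1)]
For $G\subseteq[n]$, put $\p_G=(x_j:j\notin G)$. By Theorem \ref{thm:module} and the
proof of Corollary \ref{cor:pointed}, $W_i(\Delta)$ has a filtration with quotients
isomorphic to $(S/\p_G)\otimes\widetilde H_{i-1}(\Delta_G)$, one for each $G$. The set
$F$ is maximal with $\widetilde H_{i-1}(\Delta_F)\ne0$, so only $G=F$ survives
localization at $\p=\p_F$. Thus $W_i(\Delta)_\p$ has length $h$. It is killed by $\p$,
because $\RR_i(\Delta)$ is reduced. Hence it is isomorphic to $(S_\p/\p S_\p)^h$, and
its Fitting ideal is $\p^hS_\p$. Fitting ideals commute with localization and $\p^h$
is primary, so the claim follows.
\end{proof}

\subsection{An identity for arbitrary subspaces}
Let $V$ be a vector space of dimension $n$, let $S=\Sym(V)$, and fix $1\le d\le n-2$.
For a subspace $K$ of codimension $m$ in $\Lambda\coloneqq\bw^{d+1}V$, the Koszul
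differential gives the presentation \cite[\S2.3]{AFRSS}
\begin{equation}\label{eq:pres}
W_d(V,K)=\coker\bigl(\bw^{d+2}V\otimes S\longrightarrow(\Lambda/K)\otimes S\bigr).
\end{equation}
In particular, $\Fitt_0W_d(V,K)$ is generated in degree $m$.

On $\mathbb P=\Proj S$, let $\cU=\ker(V\otimes\cO\to\cO(1))$. The Koszul differentials
give a surjection $\bw^{d+2}V\otimes\cO\to\cF(1)$ and an exact sequence
\[
0\to\cF\to\Lambda\otimes\cO\to\cG\to0,\qquad\text{where }
\cF=\bw^{d+1}\cU,\quad\cG=\bigl(\bw^d\cU\bigr)(1).
\]
The bundle $\cG$ has rank $r=\binom{n-1}{d}$. Since $\det\cU=\det V\otimes\cO(-1)$, we
have
\begin{equation}\label{eq:det}
\det\cG=(\det V)^{\otimes\binom{n-2}{d-1}}\otimes\cO(c),\qquad c=\tbinom{n-2}{d}.
\end{equation}
After trivializing $\det V$, we obtain a map
$\delta\colon\bw^r\Lambda\to H^0(\det\cG)=\Sym^cV$. Let $\ft(K)$ be the ideal
generated by $\delta(\bw^rK)$.

\begin{theorem}\label{thm:fitt-general}
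For every subspace $K\subseteq\bw^{d+1}V$ of codimension $m$, the ideals
$\Fitt_0W_d(V,K)$ and $\ft(K)$ agree in all degrees $e\ge\max(m,c)$.
\end{theorem}

The cohomology of homogeneous bundles was applied to Koszul modules in \cite{AFPRW}.
Here we need only the Borel--Weil theorem \cite[\S4.1]{We}, in the following form.
For a partition $\mu$ with at most $n-1$ parts and Schur functor $\mathbf S_\mu$, the
space $H^0(\mathbb P,\mathbf S_\mu\cU\otimes\cO(e))$ equals $\mathbf S_{(e,\mu)}V$ if
$e\ge\mu_1$, and is zero otherwise.

\begin{lemma}\label{lem:BW}
Let $\cE=\bw^m\cF$. If an $\SL(V)$-submodule of $H^0(\cE(e))$ generates $\cE(e)$, then
it is all of $H^0(\cE(e))$.
\end{lemma}

\begin{proof}
In characteristic zero we have $\cE=\bigoplus_\mu\mathbf S_\mu\cU\otimes B_\mu$, where
the $B_\mu$ are multiplicity spaces and the $\mu$ are distinct partitions of
$m(d+1)$ with at most $n-1$ parts. The non-zero modules
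$H^0(\mathbf S_\mu\cU\otimes\cO(e))$ are absolutely irreducible and pairwise
non-isomorphic. So a submodule has the form
$\bigoplus_\mu H^0(\mathbf S_\mu\cU\otimes\cO(e))\otimes B'_\mu$ with
$B'_\mu\subseteq B_\mu$. It can generate $\cE(e)$ only if $B_\mu'=B_\mu$ for all $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fitt-general}]
The map $\cF\to(\Lambda/K)\otimes\cO$ induces
$\alpha\colon\cE\to\det(\Lambda/K)\otimes\cO\cong\cO$. Let $J_e\subseteq\Sym^eV$ be the
image of $H^0(\cE(e))$ under $\alpha$. We compute $J_e$ from two equivariant systems
of generators of $\cE(e)$, neither of which depends on $K$.

First, $\bw^m(\bw^{d+2}V)$ generates $\cE(m)$. By Lemma \ref{lem:BW}, the map
\[
\bw^m\bigl(\bw^{d+2}V\bigr)\otimes\Sym^{e-m}V\longrightarrow H^0(\cE(e))
\]
is onto for $e\ge m$. The image of $\bw^m(\bw^{d+2}V)$ under $\alpha$ is spanned by
the $m\times m$ minors of \eqref{eq:pres}. Hence $J_e=(\Fitt_0W_d(V,K))_e$ for
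$e\ge m$.

Second, consider the equivariant map
$\bw^{m+r}\Lambda\otimes\cO\to\bw^m\Lambda\otimes\det\cG$ given by comultiplication,
\[
\omega_1\wedge\dots\wedge\omega_{m+r}\longmapsto
\sum_{T\subseteq[m+r],\ |T|=r}\pm\,\omega_{[m+r]\setminus T}\otimes\delta(\omega_T).
\]
At a point $p$, evaluate it on a basis of $\Lambda$ that extends a basis of the fiber
$\cF_p$. This shows that its image is $\cE\otimes\det\cG=\cE(c)$. By Lemma
\ref{lem:BW}, the map
\[
\bw^{m+r}\Lambda\otimes\Sym^{e-c}V\longrightarrow H^0(\cE(e))
\]
is onto for $e\ge c$. Now take the $\omega$'s from a basis of $\Lambda$ that extends
a basis of $K$. A term of the sum can survive $\alpha$ only if
$\omega_{[m+r]\setminus T}$ is the product of the $m$ basis vectors outside $K$. So the
image of $\bw^{m+r}\Lambda$ under $\alpha$ is $\delta(\bw^rK)$. Hence $J_e=\ft(K)_e$ for
$e\ge c$.
\end{proof}

\subsection{Spanning trees}

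\begin{proof}[Proof of Theorem \ref{thm:fitting}(2)]
Let $V$ have basis $x_1,\dots,x_n$, and let $K\subseteq\Lambda$ be spanned by the
exterior monomials of the $d$-simplices of $\Delta$. The complex
$\bK(\k\langle\Delta\rangle)$ agrees with the Koszul complex in degrees at most $d$,
and its next term is $K\otimes S$. So $W_d(\Delta)=W_d(V,K)$.

Let $Y$ be a set of $r$ simplices of dimension $d$, and let
$\omega_Y\in\bw^r\Lambda$ be the product of their exterior monomials. By
\eqref{eq:det} and equivariance under the diagonal torus, $\delta(\omega_Y)$ is a
scalar multiple of the monomial with exponents $\deg_Y(j)-\binom{n-2}{d-1}$. At the
point $(1,\dots,1)$, the map $\Lambda\otimes\cO\to\cG$ is the simplicial boundary. So
the scalar is non-zero exactly when $Y$ is a spanning $d$-tree, and $\ft(K)=\ft$. The
ideals $\Fitt_0W_d(\Delta)$ and $\ft$ are generated in degrees $m$ and $c$,
respectively, and both formulas follow from Theorem \ref{thm:fitt-general}.
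\end{proof}

\begin{remark}
Deleting $s$ rows of the matrix \eqref{eq:pres} amounts to adding $s$ simplices to
$\Delta$. Summing over all choices of rows, we find that
$\Fitt_sW_d(\Delta)=\m^{m-s-c}\,\ft_s$ for $0\le s\le m-c$. Here $\ft_s$ is generated
by the $x_Y$, for all spanning $d$-trees $Y$ with at most $s$ simplices outside
$\Delta$.
\end{remark}

\begin{example}
Let $\Gamma$ be the path on four vertices. Then $m=3$, $c=2$, and $\Gamma$ is its own
only spanning tree. Thus
$\Fitt_0W_1(\Gamma)=x_2x_3\,\m=(x_2)\cap(x_3)\cap(x_1,x_2^2,x_3^2,x_4)$, in agreement
with \cite[Example 5.3]{AFRSS}.
\end{example}

\begin{thebibliography}{BBCG2}

\bibitem[AFPRW]{AFPRW} M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu, J.~Weyman,
\emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218} (2019),
657--720.

\bibitem[AFRSS]{AFRSS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Sammartano, A.~I.~Suciu,
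\emph{Higher resonance schemes and Koszul modules of simplicial complexes},
J. Algebraic Combin. \textbf{59} (2024), 787--805.

\bibitem[AFRS1]{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~I.~Suciu,
\emph{Reduced resonance schemes and Chen ranks}, J. Reine Angew. Math.
\textbf{814} (2024), 205--240.

\bibitem[AFRS2]{AFRS2} M.~Aprodu, G.~Farkas, C.~Raicu, A.~I.~Suciu,
\emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem[BBCG1]{BBCG1} A.~Bahri, M.~Bendersky, F.~R.~Cohen, S.~Gitler,
\emph{The polyhedral product functor: a method of computation for moment-angle
complexes, arrangements and related spaces}, arXiv:0711.4689.

\bibitem[BBCG2]{BBCG2} A.~Bahri, M.~Bendersky, F.~R.~Cohen, S.~Gitler,
\emph{A Cartan formula for the cohomology of polyhedral products and its application
to the ring structure}, arXiv:2009.06818.

\bibitem[Ka]{Ka} G.~Kalai, \emph{Enumeration of $\mathbb Q$-acyclic simplicial
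complexes}, Israel J. Math. \textbf{45} (1983), 337--351.

\bibitem[PS]{PS} \c{S}.~Papadima, A.~I.~Suciu, \emph{Algebraic invariants for
right-angled Artin groups}, Math. Ann. \textbf{334} (2006), 533--555.

\bibitem[Sp]{Sp} C.~Spiridon, \emph{On monomial resonance}, arXiv:2606.19006.

\bibitem[Su1]{Su18} A.~I.~Suciu, \emph{Poincar\'e duality and resonance varieties},
arXiv:1809.01801.

\bibitem[Su2]{Su26} A.~I.~Suciu, \emph{Koszul modules, holonomy Lie algebras, and
resonance of groups and CDGAs}, arXiv:2604.24986.

\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Math. \textbf{149}, Cambridge Univ. Press, 2003.

\bibitem[Zh]{Zh} Q.~Zheng, \emph{The cohomology algebra of polyhedral product
objects}, arXiv:1804.07907.

\end{thebibliography}

\end{document}
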